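# Multicurve graphs of infinite-type surfaces: a counterexample to connectedness, a corrected theorem, and an elementary proof of infinite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fossas and Parlier associate graphs $\mathcal G_K(M)$ to an upper-bounded hyperbolic surface $M$. They state two main theorems: the graphs are connected, and they have infinite rank when $M$ has infinite type and $K$ is finite. We show that the first theorem is false as stated: on a triply periodic surface in $\mathbb R^3$, a winding number separates two components. We give a short proof of connectedness in asymptotic dimension at most two, and this threshold is optimal. We prove the second theorem in a stronger form, by an area count that uses neither curve graphs nor subsurface projections.

## 1. Introduction

### Definitions

Let $M$ be a connected, oriented, *upper-bounded* hyperbolic surface. This means that $M$ is glued from geodesic pairs of pants whose cuffs have uniformly bounded length. A cuff may be a cusp or a component of $\partial M$.

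A *curve* is a simple closed geodesic in the interior of $M$. Two curves *cross* if they meet and are distinct. A *multicurve* $\mu$ is a possibly empty set of disjoint curves. It is *bounded* if their lengths are bounded. Its *pieces* are the components of $\operatorname{int}M\setminus\mu$. A piece of genus $g$ with $n$ holes has complexity $\kappa=3g-3+n$.

A *vertex* is a bounded multicurve whose pieces have uniformly bounded complexity. The graphs of [FP] are the following.

- $\mathcal G_\infty(M)$ contains all vertices. Two are adjacent if they do not cross.
- For $1\le K<\infty$, $\mathcal G_K(M)$ is the subgraph induced by the vertices whose pieces have complexity at most $K$.
- $\mathcal G_0(M)$ consists of the bounded pants decompositions. Two are adjacent if they differ by elementary moves, possibly infinitely many, in complexity-one subsurfaces with disjoint interiors.

An elementary move replaces a curve by one crossing it once in a one-holed torus, or twice in a four-holed sphere. We write $d_K$ for distance in $\mathcal G_K(M)$.

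### Previous results

The two main statements of [FP] are these.

1. **Connectedness** (Theorem 1.1). $\mathcal G_K(M)$ is connected for every $M$ and every $0\le K\le\infty$.
2. **Infinite rank** (Theorem 1.2). If $M$ has infinite type and $K<\infty$, then every $\mathbb Z^n$ embeds quasi-isometrically in $\mathcal G_K(M)$.

The proof of the first rests on the following assertion, quoted there from Anderson, Parlier and Pettet [APP, Lemma 4.4].

> **(U)** If each curve of either of two pants decompositions crosses the other decomposition at most $N$ times, then their distance in $\mathcal G_0$ is bounded in terms of $N$ alone.

The proof of the second uses subsurface projections, a bound on curve-graph distance in terms of intersection number, and bi-infinite geodesics in curve graphs. It is the only proof I know of.

Fossas and Parlier also prove $\operatorname{diam}\mathcal G_\infty\le3$ for a particular two-ended surface. Aroca [Ar, Theorem 1.1] states this bound for general upper-bounded surfaces of infinite type. His argument works with a bounded pants decomposition whose dual graph is a tree with loops attached.

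### What is new

The connectedness theorem cannot be proved at full strength, because it is false.

**Theorem A.** *There is an upper-bounded surface $S$, a $\mathbb Z^3$-cover of a closed hyperbolic surface of genus three, such that $\mathcal G_K(S)$ is disconnected for every $0\le K\le\infty$.*

In particular, the diameter bound of [Ar] does not hold for all upper-bounded metrics. Assertion (U) also fails, even for closed surfaces (Corollary 2).

To state a corrected theorem, let $P$ be a pants decomposition. Let $\Gamma_P$ be the graph on the curves of $P$ in which cuffs of a common pair of pants are adjacent. It has degree at most four and is quasi-isometric to the dual graph of $P$.

**Theorem B.** *Suppose that $\Gamma_P$ has asymptotic dimension at most $2$ for some bounded pants decomposition $P$ of $M$. Then $\mathcal G_K(M)$ is connected for every $0\le K\le\infty$, and $\operatorname{diam}\mathcal G_\infty(M)\le4$.*

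The hypothesis holds whenever the dual graph is quasi-isometric to a tree. This covers every $M$ of finite genus and the tree-like decompositions used in [Ar]. By [BB+], it also holds whenever the dual graph excludes a finite minor. The surface of Theorem A has a $\Gamma_P$ quasi-isometric to $\mathbb Z^3$, so $2$ cannot be replaced by $3$. I do not claim that the hypothesis is necessary.

The infinite rank theorem holds at full strength. It is the case $X=\mathbb Z^n$ of the following.

**Theorem C.** *Let $M$ have infinite type, let $K<\infty$, and put $q=\max(2,K+1)$. Every connected, locally finite graph $X$ admits a map $\Phi$ into any prescribed component of $\mathcal G_K(M)$ such that, for all vertices $x,y$ of $X$,*
$$\frac{d_X(x,y)}{4\log_2q}\le d_K(\Phi(x),\Phi(y))\le2\,d_X(x,y).$$

The three proofs are independent of one another and use no result of [FP], [APP] or [Ar].

## 2. Standard facts

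Besides basic surface topology and hyperbolic geometry, we use three classical results.

- **The collar lemma** [Bu, Chapter 4]. Disjoint curves of length at most $L$ have disjoint embedded collars of a width depending only on $L$. Hence bounded multicurves are locally finite. Also, a curve of length at most $L$ crosses a multicurve with lengths at most $L$ at most $N(L)$ times.
- **Bers' theorem with boundary** [Pa]. A finite-area hyperbolic surface with closed geodesic boundary has a pants decomposition whose lengths are bounded in terms of its area and its boundary length.
- **The Hatcher–Thurston theorem** [HT, Ha]. Any two pants decompositions of a finite-type surface are related by finitely many elementary moves. This is needed only for Theorem B.

The surface $M$ is complete and has no funnels. So a piece of complexity at most $k$ has area $2\pi|\chi|$, which lies between $2\pi$ and $2\pi(k+1)$. It has at most $k+3$ holes.

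**Lemma 1.**

(a) *Every vertex is contained in a bounded pants decomposition.*

(b) *If $\mu\subset\lambda$ are vertices, then $\lambda$ cuts a piece of $\mu$ of complexity at most $k$ into at most $k+1$ pieces.*

(c) *If $\mu,\nu$ are adjacent in $\mathcal G_K$ with $K\ge1$, then $\mu\cup\nu$ is a vertex. If they are adjacent in $\mathcal G_0$, then $\mu\cap\nu$ is a vertex of $\mathcal G_1$. In particular, $d_K\le2d_0$ on pants decompositions.*

*Proof.* For (a), apply Bers' theorem in each piece; the areas and boundary lengths are uniformly bounded. For (b), compare areas. Part (c) follows from the definitions. ∎

## 3. Proof of Theorem A

We cap off every piece of a multicurve in $\mathbb R^3$ and count how often the resulting closed surfaces wind around a point. The idea of coning off small pieces is in the spirit of Gromov's comparison of filling radius and width [Gr].

### The surface

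Put
$$f(t)=\cos2\pi t_1+\cos2\pi t_2+\cos2\pi t_3,\qquad S=f^{-1}(0)\subset\mathbb R^3.$$
This is the usual trigonometric model of the Schwarz P surface. The critical values of $f$ are odd integers, so $S$ is smooth. Orient it as the boundary of $\{f\ge0\}$.

In the cube $C=[-\frac12,\frac12]^3$, the function $f$ strictly decreases along rays from the origin. On each face, it equals $1$ at the centre, strictly decreases along rays from the centre, and is negative on the edges. Hence
$$B=C\cap\{f\ge0\}$$
is a ball. Its boundary consists of the six-holed sphere $S\cap C$ and six flat discs, one in each face, each star-shaped and symmetric about the centre of that face. It follows that $S$ is connected and that $S/\mathbb Z^3$ is closed of genus three.

Give $S$ the complete hyperbolic metric in its conformal class. This metric is unique, so it is invariant under every Euclidean symmetry of $S$.

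Let $\mu_+$ be the set of circles in which $S$ meets the planes $t_i\in\frac12+\mathbb Z$. These circles are geodesics, since reflection in each of these planes preserves $S$. They have bounded length by periodicity, and their pieces are six-holed spheres. Decomposing one piece into pants and translating gives a periodic pants decomposition $P_+\supset\mu_+$. Thus $S$ is upper-bounded and $\mu_+$ is a vertex.

Translation by $h=(\frac12,\frac12,\frac12)$ changes $f$ to $-f$. It therefore preserves $S$ and exchanges its two sides. Put
$$\mu_-=\mu_++h,\qquad P_-=P_++h.$$

### The invariant

For each oriented curve $\alpha$ of $S$, let $D_\alpha$ be the straight cone over $\alpha$ from its Euclidean centre of mass. As chains,
$$\partial D_\alpha=\alpha,\qquad D_{-\alpha}=-D_\alpha.$$
There are countably many such cones, each of volume zero. Choose a point $p\in\operatorname{int}B$ lying on none of them.

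For a piece $Y$ of a vertex $\mu$, form the 2-cycle
$$\widehat Y=\overline Y-\sum_{\alpha\subset\partial Y}D_\alpha,$$
using boundary orientations. A curve bordering $Y$ on both sides occurs with both orientations. Let $w(\widehat Y)$ be the winding number around $p$, that is, the class of $\widehat Y$ in $H_2(\mathbb R^3\setminus\{p\})=\mathbb Z$. Define
$$I(\mu)=\sum_{Y\text{ a piece of }\mu}w(\widehat Y).$$

**The sum is well defined.** Since $S$ covers a closed surface, it has no cusps and its curves have length at least some $\varepsilon>0$. By Lemma 1(a,b), each piece of $\mu$ is a union of boundedly many pants with cuff lengths in a fixed interval $[\varepsilon,L]$. So the closures of the pieces are compact and have uniformly bounded hyperbolic diameter. The inclusion $S\to\mathbb R^3$ is Lipschitz by periodicity, so their Euclidean diameters are at most some $D$.

The cycle $\widehat Y$ lies in the convex hull of $\overline Y$. If $w(\widehat Y)\ne0$, this hull contains $p$, so $Y$ lies in the closed Euclidean ball of radius $D$ about $p$. That ball meets $S$ in a compact set, and each piece has hyperbolic area at least $2\pi$. Hence only finitely many terms are nonzero.

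**The sum is constant on components.** Suppose $\mu\subset\lambda$ are vertices. A piece $Y$ of $\mu$ is cut into finitely many pieces $Y_1,\dots,Y_r$ of $\lambda$. Each new curve is capped twice, with opposite orientations, so
$$\widehat Y=\widehat Y_1+\dots+\widehat Y_r.$$
Therefore $I(\mu)=I(\lambda)$. By Lemma 1(c), $I$ takes the same value at both ends of every edge of every $\mathcal G_K(S)$.

**The sum takes two values.** For the curves of $\mu_\pm$, the cones are translates of the flat discs described above.

The capped pieces of $\mu_+$ are the spheres $\partial(B+v)$, for $v\in\mathbb Z^3$. Exactly one of them encloses $p$, so $I(\mu_+)=1$.

The capped pieces of $\mu_-$ are, up to orientation, the spheres $\partial(B+h+v)$. The balls $B+h+v$ lie in $\{f\le0\}$, whereas $f(p)>0$. So $I(\mu_-)=0$.

Hence $I(P_+)=1$ and $I(P_-)=0$. Both decompositions belong to every $\mathcal G_K(S)$, and they lie in different components. ∎

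### Closed surfaces

**Corollary 2.** *Assertion (U) is false for closed surfaces.*

*Proof.* The decompositions $P_\pm$ descend to $S_n=S/(n\mathbb Z)^3$. By the collar lemma, they satisfy the hypothesis of (U) with $N$ independent of $n$. Let $D$ bound the Euclidean diameters of the pants of $P_+$. Suppose that the two images are joined in $\mathcal G_0(S_n)$ by a path of length $d$, where $2^dD<n$.

We show by induction that the $j$-th decomposition on this path lifts to a pants decomposition of $S$ whose pants have Euclidean diameter at most $2^jD$. Consider the support of a move at the next step.

If it consists of two pants glued along one curve, it lifts homeomorphically because both pants do. If it consists of one pair of pants glued to itself, the two relevant cuffs of a lift differ by a vector in $(n\mathbb Z)^3$ of length at most $2^jD<n$. This vector is zero, so again the support lifts homeomorphically. In both cases the move lifts, and diameters at most double.

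The lifted decompositions are periodic, hence bounded. They form a path from $P_+$ to $P_-$ in $\mathcal G_0(S)$, which is impossible. So the distance in $\mathcal G_0(S_n)$ is at least $\log_2(n/D)$. ∎

## 4. Proof of Theorem B

For $a\subset P$, an *$R$-cluster* of $a$ is a class of the equivalence relation on $a$ generated by $d_{\Gamma_P}\le R$. Since $\Gamma_P$ has bounded degree, asymptotic dimension at most $2$ means the following:

> For every $R$ there are an integer $m\ge1$ and a partition $P=a\sqcup b\sqcup c$ such that every $R$-cluster of $a$, of $b$ and of $c$ has at most $m$ elements.

### Step 1: a path of length four in $\mathcal G_\infty$

This step extends the three-step paths of [FP, §5] and [Ar].

Let $\mu$ be a vertex, and extend it to a bounded pants decomposition $Q$. By the collar lemma, there is $N\ge1$ such that each curve of $P$ or $Q$ crosses the other decomposition at most $N$ times. We first note:

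> $(*)$ Two curves of $P$ meeting the same closed pair of pants of $Q$ are at distance at most $3N$ in $\Gamma_P$.

Indeed, every curve of $P$ meeting that pair of pants meets one of its cuffs, so there are at most $3N$ such curves. Following paths in the pair of pants shows that they span a connected subgraph of $\Gamma_P$.

Take a partition $P=a\sqcup b\sqcup c$ as above for $R=3N$. We construct three vertices.

**The vertex $a\cup b$.** The curves of $P$ inside a piece of $a\cup b$ lie in one cluster of $c$. So the piece has complexity at most $m$.

**The vertex $\xi$.** Let $\xi$ consist of the curves of $Q$ that cross no curve of $a$. Each curve of $Q$ inside a piece $Y$ of $\xi$ crosses a curve of $a$. By $(*)$ and the connectedness of $Y$, all the curves of $a$ crossed in this way lie in one cluster. Hence $\kappa(Y)\le mN$.

**The vertex $\zeta$.** Consider a connected component $H$ of the union of the curves of $b$ and $\xi$. By $(*)$, its curves from $b$ lie in one cluster. So $H$ has at most $mN$ crossings and at most $m+mN$ curves.

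If $H$ is not a single curve, let $F(H)\supset H$ be the open subsurface that it fills. This is obtained from a regular neighbourhood of $H$ by adding complementary discs and peripheral annuli, and straightening the boundary to geodesics. It has the usual properties:

- $|\chi(F(H))|$ is at most the number of crossings of $H$;
- the boundary of $F(H)$ has length at most twice that of $H$;
- a curve disjoint from $H$ misses $F(H)$, and distinct components $H$ fill disjoint open subsurfaces.

Let $\zeta$ consist of the components $H$ that are single curves, together with those boundary curves of the subsurfaces $F(H)$ that are not in $\partial M$. This is a bounded multicurve. A piece of $\zeta$ either equals some $F(H)$, or misses $\xi$ and so lies in a piece of $\xi$. Thus $\zeta$ is a vertex.

Every curve of $a\cup b\cup\xi$ is either contained in a given $H$ or disjoint from it. For curves of $a$, this holds because they cross neither $b$ nor $\xi$. Hence no curve of $a\cup b\cup\xi$ crosses $\zeta$. For every vertex $\nu\subset P$, consecutive terms of
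$$\mu,\quad\xi,\quad\zeta,\quad a\cup b,\quad\nu$$
are therefore equal or adjacent. Taking $\nu=P$ shows that $\mathcal G_\infty(M)$ is connected.

Every curve of $P$ meets a curve of $Q$, and conversely. By $(*)$ and its symmetric version, this relation is a quasi-isometry between $\Gamma_P$ and $\Gamma_Q$. Asymptotic dimension is a quasi-isometry invariant, so the hypothesis holds for every bounded pants decomposition. We may therefore choose $P$ to contain any given vertex $\nu$. This gives $\operatorname{diam}\mathcal G_\infty(M)\le4$.

### Step 2: from $\mathcal G_\infty$ to $\mathcal G_K$

The next lemma holds for every upper-bounded $M$. It is a standard finiteness argument, of a kind also used in [APP].

**Lemma 3.** *If $P,Q$ are bounded pants decompositions and $P\cap Q$ is a vertex, then $P$ and $Q$ are joined in $\mathcal G_0(M)$.*

*Proof.* Let $L$ bound the lengths in $P$ and $Q$. Let $Y$ be a piece of $P\cap Q$ of positive complexity, with induced decompositions $P_Y$ and $Q_Y$. They fill $Y$, because a curve in $Y$ crossing neither would belong to both. So $P_Y\cup Q_Y$ is a four-valent graph whose complementary regions in $Y$ are discs and peripheral annuli.

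The complexity of $Y$ is uniformly bounded. By the collar lemma, so is the number of vertices of this graph. Hence only finitely many triples $(Y,P_Y,Q_Y)$ occur up to homeomorphism.

For each type, use the Hatcher–Thurston theorem to fix a sequence of elementary moves from $P_Y$ to $Q_Y$. Homotope each curve in the sequence to a closed edge path in $P_Y\cup Q_Y$. Let $n$ bound the number of moves and the number of edges in these paths, over all types.

Transport the sequences to the pieces $Y$. Every edge has length at most $L$, so every geodesic that occurs has length at most $nL$. For $j=1,\dots,n$, perform the $j$-th move simultaneously in all pieces that have one. This gives a path in $\mathcal G_0(M)$. ∎

Now join any two bounded pants decompositions by a path $\mu_0,\dots,\mu_r$ in $\mathcal G_\infty(M)$. Extend $\mu_{i-1}\cup\mu_i$ to a bounded pants decomposition $Q_i$. Then
$$Q_1=\mu_0,\qquad Q_r=\mu_r,\qquad Q_i\cap Q_{i+1}\supset\mu_i.$$
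Lemma 3 shows that $\mathcal G_0(M)$ is connected. By Lemma 1(a,c), so is every $\mathcal G_K(M)$. ∎

Step 2 shows, for every $M$, that the set of components of $\mathcal G_K(M)$ does not depend on $K$.

## 5. Proof of Theorem C

One step in $\mathcal G_K$ can spread a piece by only a bounded factor, and simultaneous flips in a polygon achieve a factor of two at every step. Logarithmic estimates of this kind are familiar for simultaneous moves [RT, DP]. The coordinates at the end of the proof follow the idea of Aharoni's embedding into $c_0$ [Ah].

**Lemma 4.** *If $d_K(\mu,\nu)=d<\infty$, then each curve of $\mu$ meets at most $q^d$ pieces of $\nu$.*

*Proof.* For adjacent $\mu,\nu$, the closure of a piece of $\mu$ is covered by the closures of at most $q$ pieces of $\nu$. This follows from Lemma 1(b), applied to $\mu\subset\mu\cup\nu$ if $K\ge1$, and to $\mu\cap\nu\subset\nu$ if $K=0$. By induction, $q^d$ closures suffice at distance $d$. Each curve of $\mu$ lies in the closure of a piece of $\mu$, and no piece of $\nu$ meets the closure of another. ∎

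### One chain of pants

By Lemma 1(a), the prescribed component contains a pants decomposition $P$. Its dual graph is infinite, connected and locally finite, so it contains a ray. Along this ray we can choose countably many disjoint chains of pants of any prescribed finite lengths.

Consider a chain of $n=2^m$ pants, glued along the $n-1$ curves between consecutive members. It is a sphere with $n+2$ holes, and has the following model. Take two copies of a convex polygon with vertices $*,0,1,\dots,n$ in cyclic order. Cut off their corners and glue the two copies along the cuts.

Sides become holes, diagonals become curves, triangulations become pants decompositions, and flips become elementary moves. We identify the model with the chain so that the fan of diagonals from $*$ gives $P$. Crossing diagonals give crossing geodesics, because they partition the holes in non-nested ways.

For $0\le k\le m$, let $T_k$ be the triangulation whose edges are
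$$[*,j]\ \text{ with }2^k\mid j,\qquad\text{and}\qquad[\,i2^r,(i+1)2^r\,]\ \text{ with }0\le r\le k.$$
Then $T_0$ is the fan, and the following hold.

1. $T_{k+1}$ is obtained from $T_k$ by flipping $[*,j]$ for all odd multiples $j$ of $2^k$. The quadrilaterals $(*,j-2^k,j,j+2^k)$ have disjoint interiors, so these flips are simultaneous.
2. If $k<l$, the diagonal $[0,2^l]$ of $T_l$ crosses the diagonals $[*,i2^k]$ of $T_k$ for $0<i<2^{l-k}$. Its curve therefore meets at least $2^{l-k}$ pants of $T_k$.

### Many chains

Fix a vertex $o$ of $X$ and write $|v|=d_X(o,v)$. For each $v\ne o$, put $m_v=\lceil|v|/2\rceil$ and choose a chain of $2^{m_v}$ pants, with all the chains disjoint.

Let $s=(s_v)$ be a finitely supported family of integers with $0\le s_v\le m_v$. Define $P_s$ by using $T_{s_v}$ in the chain of $v$, and $P$ elsewhere. Only finitely many curves have changed, so $P_s$ is bounded.

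Property 1 gives $d_0(P_s,P_t)\le\|s-t\|_\infty$. Property 2 and Lemma 4 give $2^{\|s-t\|_\infty}\le q^{d_K(P_s,P_t)}$. With Lemma 1(c), we obtain
$$\frac{\|s-t\|_\infty}{\log_2q}\le d_K(P_s,P_t)\le2\|s-t\|_\infty.\tag{1}$$
In particular, every $P_s$ lies in the component of $P$.

### The embedding

For a vertex $x$ of $X$, put
$$s(x)_v=\max\{0,\ m_v-d_X(x,v)\}.$$
If $s(x)_v>0$, then $d_X(x,v)<|v|/2$, so $|v|<2|x|$. Thus $s(x)$ is finitely supported. Each coordinate is 1-Lipschitz in $x$, so
$$\|s(x)-s(y)\|_\infty\le d_X(x,y).$$

Conversely, let $x\ne y$ with $|x|\ge|y|$. Then $x\ne o$ and $d_X(x,y)\le2|x|\le4m_x$. Hence
$$s(x)_x-s(y)_x=\min\{m_x,\ d_X(x,y)\}\ge\tfrac14d_X(x,y).$$
By (1), the map $\Phi(x)=P_{s(x)}$ satisfies Theorem C. ∎
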